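\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Part}{Part}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\vs}{\varsigma}

\title[Relations among global CR invariants]
{Relations among global CR invariants of strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
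We express the Burns--Epstein invariant of a pseudo-Einstein boundary, in every
dimension, as an alternating sum of Marugame's invariants attached to the
renormalized Chern forms. This proves a conjecture of Takeuchi, who obtained such
a relation for Sasakian $\eta$-Einstein manifolds. We also show that this is the
only relation: on arbitrarily small deformations of the unit ball, Marugame's
invariants and the Burns--Epstein characteristic numbers fill an open subset of a
hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

By Fefferman's mapping theorem~\cite{F74}, a number attached to the CR structure
on the boundary of a bounded strictly pseudoconvex domain is a biholomorphic
invariant of the domain. Many such numbers arise by renormalizing curvature
integrals of the complete K\"ahler--Einstein metric or of its formal
approximation. Among them are the characteristic numbers of Burns and
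Epstein~\cite{BE}, the Burns--Epstein invariant $\mu$ in the generality given
by Marugame~\cite{M16}, and Marugame's invariants $\I_\Phi$~\cite{M21}. The last
family contains the total $Q'$-curvature~\cite{CY,H} and the total
$\mathcal{I}'$-curvatures~\cite{CG,CT,M21}.

Takeuchi~\cite{T} evaluated $\I_\Phi$ and $\mu$ on Sasakian $\eta$-Einstein
manifolds. From his formulae he deduced that, on this class, $\mu$ is a universal
linear combination of the $\I_\Phi$, and he conjectured that the same is true on
all pseudo-Einstein CR manifolds. He also used the formulae to study the
independence of the $\I_\Phi$. Our aim is to settle both questions without any
Sasakian or Einstein assumption on the contact form, beyond the pseudo-Einstein
condition needed to define the invariants.

We begin with the definitions. Let $\Omega$ be a relatively compact strictly
pseudoconvex domain in a complex manifold of dimension $n+1\ge2$, whose boundary
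$M$ carries a pseudo-Einstein contact form. Let $\rho$ be a Fefferman defining
function, negative in $\Omega$. Put $\omega_+=-dd^c\log(-\rho)$, and let $\Theta$
be the curvature of the renormalized connection (Section~\ref{sec:domains}).
For an invariant polynomial $\Phi$ on $\mathfrak{gl}(n+1,\C)$ we write
$\Phi[\Theta]=\Phi(\frac{\sqrt{-1}}{2\pi}\Theta)$. If $\Phi$ is homogeneous of
degree $m\le n$, then
\begin{equation}\label{eq:defI}
\I_\Phi(M)=-\lp\int_{\rho<-\epsilon}
\frac{d\log(-\rho)\wedge d^c\log(-\rho)}{2\pi}\wedge
\Big(\frac{\omega_+}{2\pi}\Big)^{n-m}\wedge\Phi[\Theta],
\end{equation}
and the definition is extended linearly. The Burns--Epstein invariant is the
boundary term in the formula
\begin{equation}\label{eq:defmu}
\int_\Omega c_{n+1}[\Theta]=\chi(\Omega)+\mu(M).
\end{equation}
Both are CR invariants of $M$ by~\cite{M21,M16}.

Let $\Part(l)$ be the set of tuples $\vs=(\vs_1,\dots,\vs_l)$ of non-negative
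integers with $\sum k\vs_k=l$. With $\ch_k(A)=\tr A^k/k!$, set
\[
\Phi_\vs=\prod_{k=2}^{l}\ch_k^{\vs_k},\qquad
C_\vs=(-1)^{\vs_1}\prod_{k=2}^{l}
\frac{\big((-1)^{k-1}(k-1)!\big)^{\vs_k}}{\vs_k!}.
\]
For $\vs\in\Part(n)$ we abbreviate $\I_{\Phi_\vs}$ to $\I_\vs$, as in~\cite{T}.

\begin{theorem}\label{thm:main}
Let $M$ be the boundary of a strictly pseudoconvex domain of dimension $n+1$,
and assume that $M$ admits a pseudo-Einstein contact form. Then
\[
\mu(M)=\sum_{m=0}^n(-1)^{n-m}\I_{c_m}(M)=\sum_{\vs\in\Part(n)}C_\vs\,\I_\vs(M).
\]
\end{theorem}

The conjecture~\cite[Section 7]{T} asks for the existence of such constants
$C_\vs$. It was proved there for $n=1,2$, using identities
from~\cite{CY,H,CG,HMM}, and the recent paper of S.~Matsumoto~\cite{Mat} records
the same two cases. For $n\ge2$, every closed connected strictly pseudoconvex CR
manifold bounds a strictly pseudoconvex domain~\cite{BdM,HL,L}, so
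Theorem~\ref{thm:main} covers all remaining cases. For $n\le4$ our constants agree
with those found in~\cite{T} on Sasakian $\eta$-Einstein manifolds.

We normalize the total $Q'$-curvature as in~\cite[Section 7]{T}, so that
$\overline{Q}{}'=(-1)^{n+1}2(2\pi)^{n+1}(n!)^2\I_{c_0}$.

\begin{corollary}\label{cor:spherical}
If, in addition, $M$ is spherical, then
$\overline{Q}{}'(M)=-2(2\pi)^{n+1}(n!)^2\mu(M)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} does not use the Monge--Amp\`ere equation, and
it gives a Gauss--Bonnet formula for an arbitrary defining function. Suppose that
$\omega_+$ is positive on the whole of $\Omega$. For $\Phi$ homogeneous of degree
$m\le n+1$, put
\begin{equation}\label{eq:defF}
F_\Phi=\fp\int_{\rho<-\epsilon}
\Big(\frac{\omega_+}{2\pi}\Big)^{n+1-m}\wedge\Phi[\Theta],
\end{equation}
and extend linearly.

\begin{theorem}\label{thm:GB}
Let $\rho$ be any defining function of a strictly pseudoconvex domain $\Omega$ of
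dimension $n+1$ such that $\omega_+>0$ on $\Omega$. Then
\[
\chi(\Omega)=\sum_{m=0}^{n+1}(-1)^{n+1-m}F_{c_m}.
\]
\end{theorem}

The term $m=0$ is a multiple of the renormalized volume. The theorem is thus a
complex counterpart of the formulae of Albin~\cite{A} and
Chang--Qing--Yang~\cite{CQY} for Poincar\'e--Einstein metrics. For Fefferman
defining functions, Marugame~\cite{M21} had shown that the finite part of the
usual Gauss--Bonnet integral is $\chi(\Omega)$ plus a CR invariant.

We next ask whether there are other relations. For a bounded strictly pseudoconvex
domain $\Omega\subset\C^{n+1}$, take a solution $\rho$ of Fefferman's approximate
Monge--Amp\`ere equation with $\omega_+>0$ on $\Omega$, and write
$F_\vs(\Omega)=F_{\Phi_\vs}$ for $\vs\in\Part(n+1)$. These are real numbers. If
$\vs_1\ge1$, then $F_\vs(\Omega)=\I_{(\vs_1-1,\vs_2,\dots,\vs_n)}(\partial\Omega)$.
If $\vs_1=0$, the integral converges and is a characteristic number in the sense
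of~\cite{BE}.

\begin{theorem}\label{thm:open}
Let $\mathcal U$ be any $C^\infty$-neighborhood of the unit ball of $\C^{n+1}$
consisting of strictly convex domains. Then the set
$\{(F_\vs(\Omega))_{\vs\in\Part(n+1)}\mid\Omega\in\mathcal U\}$ lies in the
hyperplane
\[
\Big\{x\in\R^{\Part(n+1)}\ \Big|\ \sum_\vs C_\vs x_\vs=1\Big\}
\]
and contains a non-empty open subset of it.
\end{theorem}

\begin{corollary}\label{cor:indep}
Let $\mathcal U$ be as above.
\begin{enumerate}
\item The values of $(\I_\vs(\partial\Omega))_{\vs\in\Part(n)}$ for
$\Omega\in\mathcal U$ contain a non-empty open subset of $\R^{\Part(n)}$.
\item Let $\Psi$ be an invariant polynomial, homogeneous of degree $n+1$. On
$\mathcal U$, the characteristic number $F_\Psi$ is a function of
$(\I_\vs)_{\vs\in\Part(n)}$ if and only if $\Psi$ is a constant multiple of
$c_{n+1}$ modulo $\ch_1$.
\end{enumerate}
\end{corollary}

Part (1) strengthens the algebraic independence theorem of~\cite{T}. The
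independence is now functional, and it occurs on convex hypersurfaces close to the
sphere rather than on circle bundles; see also Section~\ref{sec:remarks}. In the
direction of (2), Matsumoto~\cite{Mat} showed that in dimension three his
$\R/\mathbb Z$-valued invariant for $c_1^2$, which obstructs embedding in $\C^2$,
is not proportional to $\mu$.

Here is the plan of the paper. Section~\ref{sec:domains} collects what we need on
the renormalized connection. In Section~\ref{sec:BE} we extend Chern's
transgression form~\cite{Ch} to a finite sequence of forms, using the Berezin
integral in the manner of Mathai and Quillen~\cite{MQ}, and prove
Theorems~\ref{thm:main} and~\ref{thm:GB}. Section~\ref{sec:indep} proves
Theorem~\ref{thm:open} by examining lowest-order Taylor coefficients at the
Heisenberg group. This is a familiar device in invariant theory; compare~\cite{AH}
in the K\"ahler case. Section~\ref{sec:remarks} compares our independence result
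with that of~\cite{T}.

\medskip
\noindent\emph{Notation.}
We put $N=n+1$ and $d^c=\frac{\sqrt{-1}}2(\db-\partial)$. The indices $a,b,c,d$
take $N$ values, $\alpha,\beta,\gamma$ take $n$ values, and these indices are
summed when repeated. In an asymptotic expansion as $\epsilon\to+0$, the symbols
$\lp$ and $\fp$ stand for the coefficient of $\log\epsilon$ and the constant term.

\section{Strictly pseudoconvex domains}\label{sec:domains}

In this section and the next, $\Omega$ is a relatively compact strictly
pseudoconvex domain in an $N$-dimensional complex manifold $X$, with smooth
boundary $M$. Unless stated otherwise, $\rho$ is an arbitrary defining function,
negative in $\Omega$. Level sets of $\rho$ have the boundary orientation.

\subsection{Residues}

Call a form on an inner collar of $M$ \emph{polar} if its product with some power
of $\rho$ is smooth up to $M$. For a polar $2N$-form $\alpha$, set
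\[
\Res\alpha=\lp\int_{-\delta<\rho<-\epsilon}\alpha
\]
with a small fixed $\delta>0$. In any product decomposition of the collar, with a
defining function $r$ as the normal coordinate, this is the integral over $M$ of
the coefficient of $dr/r$ in $\alpha$. It vanishes if $\alpha$ is smooth up to $M$.
If $\beta$ is a polar $(2N-1)$-form, then $\int_{\rho=-\epsilon}\beta$ is a power
of $\epsilon$ times a smooth function. Hence the theorems of Stokes and Fubini give
\begin{equation}\label{eq:res}
\Res d\beta=0,\qquad
\Res\Big(\frac{d\rho}{\rho}\wedge\beta\Big)=\fp\int_{\rho=-\epsilon}\beta .
\end{equation}

\subsection{Fefferman defining functions}

In local holomorphic coordinates, with subscripts denoting partial derivatives, put
\[
\J[\rho]=-\det\begin{pmatrix}\rho&\rho_a\\ \rho_{\bar d}&\rho_{a\bar d}\end{pmatrix}.
\]
This is positive near $M$, and $\J[\rho]=(-\rho)^{n+2}\det g_+$, where $g_+$ is the
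metric with K\"ahler form $\omega_+$. We call $\rho$ a \emph{Fefferman defining
function} if $dd^c\log\J[\rho]=dd^cO(\rho^{n+2})$. One exists exactly when $M$ has
a pseudo-Einstein contact form; see~\cite[Section 3]{T}.

In $\C^N$, Fefferman~\cite{F76} showed that, starting from any defining function
$r$, the recursion
\begin{equation}\label{eq:alg}
r_1=r\J[r]^{-1/(n+2)},\qquad
r_l=r_{l-1}\Big(1+\frac{1-\J[r_{l-1}]}{l(n+3-l)}\Big)\quad(2\le l\le n+2)
\end{equation}
produces a solution $\rho=r_{n+2}$ of
\begin{equation}\label{eq:MA}
\J[\rho]=1+\mathcal O\rho^{n+2}
\end{equation}
with $\mathcal O$ smooth. Solutions of~\eqref{eq:MA} are locally unique modulo
$O(\rho^{n+3})$. The boundary value of $\mathcal O$ is called the obstruction
function. For a bounded domain we can also arrange that $\omega_+>0$ on $\Omega$:
replace $-\log(-\rho)$ by its regularized maximum with $|z|^2+C$, for a large
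constant $C$.

\subsection{The renormalized connection}

Let $\theta^+$ be the Chern connection form of $g_+$ in holomorphic coordinates.
The renormalized connection of Burns and Epstein and its curvature are
\[
\theta_a{}^b=\theta^+{}_a{}^b+\rho^{-1}(\delta_a^b\,\partial\rho+\rho_a\,dz^b),
\qquad
\Theta_a{}^b=d\theta_a{}^b-\theta_a{}^c\wedge\theta_c{}^b .
\]
We write $D\rho_a=d\rho_a-\theta_a{}^b\rho_b$. The next two lemmas are essentially
contained in~\cite{BE,M16,M21}. We prove them because we need them for an
arbitrary $\rho$.

Since $\J[\rho]\ne0$ near $M$, the linear system
\begin{equation}\label{eq:Gamma}
\rho_{ac}=u_{ac}\rho+\Gamma^b_{ac}\rho_b,\qquad
\rho_{ac\bar d}=u_{ac}\rho_{\bar d}+\Gamma^b_{ac}\rho_{b\bar d}
\end{equation}
has a unique solution $(u_{ac},\Gamma^b_{ac})$. It is smooth across $M$ and
symmetric in $a,c$. Put $u_a=u_{ac}dz^c$.

\begin{lemma}\label{lem:conn}
We have $\theta_a{}^b=\Gamma^b_{ac}dz^c$ and $\tr\theta=\partial\log\J[\rho]$. In
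particular, $\theta$ is smooth up to $M$ and torsion-free, and
$dz^a\wedge\Theta_a{}^b=0$. Moreover,
\begin{equation}\label{eq:types}
D\rho_a=\rho u_a+\db\rho_a,\qquad \Theta_a{}^b=W_a{}^b+u_a\wedge dz^b,
\end{equation}
where $W_a{}^b$ is a $(1,1)$-form, smooth up to $M$.
\end{lemma}

\begin{proof}
Consider the Hermitian metric $h=(-\rho)g_+$, that is,
$h_{a\bar d}=\rho_{a\bar d}-\rho^{-1}\rho_a\rho_{\bar d}$. Its Chern connection
form is $\theta^h{}_a{}^b=\theta_a{}^b-\rho^{-1}\rho_a\,dz^b$.
By~\eqref{eq:Gamma},
\[
\partial_ch_{a\bar d}
=\rho_{ac\bar d}-\rho^{-1}\rho_{ac}\rho_{\bar d}-\rho^{-1}\rho_ah_{c\bar d}
=\Gamma^b_{ac}h_{b\bar d}-\rho^{-1}\rho_ah_{c\bar d}.
\]
Hence $\theta_a{}^b=\Gamma^b_{ac}dz^c$, and the formula for $D\rho_a$ follows
from the first equation of~\eqref{eq:Gamma}. The trace formula follows from
$\J[\rho]=-\rho\det h$. Differentiating $dz^a\wedge\theta_a{}^b=0$ gives
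$dz^a\wedge\Theta_a{}^b=0$. Finally, the curvature of $h$ is
\begin{equation}\label{eq:curvh}
\Theta^h{}_a{}^b=\Theta_a{}^b-
\big(\rho^{-1}D\rho_a-\rho^{-2}\rho_a\db\rho\big)\wedge dz^b .
\end{equation}
As $\Theta^h$ is of type $(1,1)$, the $(2,0)$-part of $\Theta_a{}^b$ is
$u_a\wedge dz^b$ and its $(0,2)$-part is zero.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\beta_a$ be one-forms, $B_a{}^b=\beta_a\wedge dz^b$ and
$\gamma=dz^a\wedge\beta_a$. Then
$\det(I+\Theta-B)=(1-\gamma)^{-1}\det(I+\Theta)$.
\end{lemma}

\begin{proof}
Since $dz^c\wedge\Theta_c{}^b=0$, we have $B\Theta=0$, and so
$I+\Theta-B=(I-B)(I+\Theta)$. From $B^2=\gamma B$ and $\tr B=-\gamma$ we get
$\tr B^k=-\gamma^k$. Therefore
$\det(I-B)=\exp\sum_{k\ge1}\gamma^k/k=(1-\gamma)^{-1}$.
\end{proof}

In the case of~\eqref{eq:curvh} we have $\gamma=\partial\db\log(-\rho)$, so the
total Chern forms satisfy
\begin{equation}\label{eq:total}
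c[\Theta]=\Big(1+\frac{\omega_+}{2\pi}\Big)\wedge c[\Theta^h].
\end{equation}
In particular, the forms $c_m[\Theta]$ are real.

\subsection{The global invariants}

For an arbitrary $\rho$, define $\I_\Phi(\rho)$ and $\mu(\rho)$ by
\eqref{eq:defI} and~\eqref{eq:defmu}. Here $\theta$ is extended in any way to a
connection on $T^{1,0}X|_{\overline\Omega}$; the extension does not affect the
values.

\begin{lemma}\label{lem:I}
Let $\Phi$ be homogeneous of degree $m\le n$, and put $k=N-m$. Then
\begin{equation}\label{eq:Ires}
\I_\Phi(\rho)=\frac{(-1)^k}{k}\Res\bigg(\rho^{-k}
\Big(\frac{dd^c\rho}{2\pi}\Big)^k\wedge\Phi[\Theta]\bigg).
\end{equation}
If $\omega_+>0$ on $\Omega$, then $F_\Phi=\I_\Phi(\rho)$. If $\rho$ is a Fefferman
defining function and $\Phi$ is divisible by $\ch_1$, then $\I_\Phi(\rho)=0$.
\end{lemma}

\begin{proof}
We have $\omega_+\equiv-\rho^{-1}dd^c\rho$ modulo $d\rho$. Hence
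$\I_\Phi(\rho)=(-1)^k\Res(\rho^{-k-1}d\rho\wedge\beta)$, where
\[
\beta=(2\pi)^{-k}d^c\rho\wedge(dd^c\rho)^{k-1}\wedge\Phi[\Theta].
\]
Now \eqref{eq:Ires} follows from $\Res d(\rho^{-k}\beta)=0$. For the second
claim, write one factor $\omega_+$ in~\eqref{eq:defF} as $-dd^c\log(-\rho)$, and
use Stokes' theorem and~\eqref{eq:res}. In the last case
$\tr\Theta=O(\rho^n)$ and $k\le n$, so the form in~\eqref{eq:Ires} is smooth.
\end{proof}

\section{The Burns--Epstein invariant}\label{sec:BE}

\subsection{Higher transgression forms}

Let $\xi^a$ and $\eta_a$ be the generators of the exterior algebra of
$(T^{1,0}X)^*\oplus T^{1,0}X$ that correspond to $dz^a$ and
$\partial/\partial z^a$. We work with differential forms taking values in this
algebra, with the rule that the $\xi^a$, the $\eta_a$ and all one-forms
anticommute. The Berezin integral $\langle H\rangle$ of such an element $H$ is
the coefficient of $\xi^1\eta_1\cdots\xi^N\eta_N$. It does not depend on the
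coordinates, and
\begin{equation}\label{eq:gauss}
\langle\exp(S_a{}^b\xi^a\eta_b)\rangle=\det S
\end{equation}
for every matrix $S$ of even forms.

For the moment, let $\theta$ be \emph{any} connection on $T^{1,0}X$ over a collar
of $M$, with curvature $\Theta$. Extend $d$ to an odd derivation $D$ by
$D\eta_a=\theta_a{}^b\eta_b$ and $D\xi^b=-\theta_a{}^b\xi^a$. Then
$d\langle H\rangle=\langle DH\rangle$. Fix a $(1,0)$-vector field
$Z^a\partial/\partial z^a$ on the collar with $Z^a\rho_a=1$, and set
\[
\sigma=\rho_a\xi^a,\qquad Z=Z^a\eta_a,\qquad \vartheta=dz^a\,\eta_a,\qquad
R=\Theta_a{}^b\xi^a\eta_b .
\]
The elements $\sigma$ and $Z$ are odd, while $D\sigma$, $DZ$, $\vartheta$ and $R$
are even. Define
\[
A=R+D\sigma+s\,DZ+t\vartheta,\qquad
\sum_{k\ge0}t^kV_k=-\int_0^\infty e^{-s}\langle Ze^A\rangle\,ds .
\]
The Berezin integral is a polynomial in $s$ and $t$. Only the monomials
\[
Z(DZ)^l\vartheta^k(D\sigma)^{l+k+1}R^{N-1-l-k}
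\]
contribute to it. Thus each $V_k$ is a smooth $(2N-1)$-form, $V_k=0$ for $k\ge N$,
and $V_k$ vanishes wherever $D\sigma=0$.

\begin{lemma}\label{lem:rec}
For any connection, $dV_0=\det\Theta$. For the renormalized connection,
\begin{equation}\label{eq:rec}
dV_k=\partial\rho\wedge V_{k-1}
+\frac1{k!}(\partial\db\rho)^k\wedge c_{N-k}(\Theta)\qquad(1\le k\le N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota_\sigma$ and $\iota_Z$ be the odd derivations that annihilate
differential forms and satisfy $\iota_\sigma\eta_a=\rho_a$, $\iota_\sigma\xi^a=0$,
$\iota_Z\xi^a=Z^a$ and $\iota_Z\eta_a=0$. They lower the degree in the generators,
so $\delta=D-\iota_\sigma-s\iota_Z$ still satisfies
$d\langle H\rangle=\langle\delta H\rangle$. The Bianchi identity says that $DR=0$.
Directly from the definitions,
\begin{gather*}
D^2\sigma=-\Theta_a{}^b\rho_b\xi^a=\iota_\sigma R,\qquad
D^2Z=Z^a\Theta_a{}^b\eta_b=\iota_ZR,\\
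\iota_ZD\sigma+\iota_\sigma DZ=-d(Z^a\rho_a)=0,\qquad
\iota_\sigma\vartheta=-\partial\rho .
\end{gather*}
Therefore $\delta A=t\,\partial\rho+tD\vartheta$. The last term vanishes if $t=0$
or if the connection is torsion-free. In either case, since $\delta Z=DZ-1$,
\[
d\langle Ze^A\rangle=(\partial_s-1)\langle e^A\rangle
+t\,\partial\rho\wedge\langle Ze^A\rangle .
\]
Multiplying by $-e^{-s}$ and integrating over $s>0$, we obtain
\begin{equation}\label{eq:gen}
(d-t\,\partial\rho\wedge{})\sum_kt^kV_k
=\langle e^{R+D\sigma+t\vartheta}\rangle
=\sum_k\frac{t^k}{(k!)^2}\big\langle(D\sigma\cdot\vartheta)^ke^R\big\rangle .
\end{equation}
At $t=0$ this is $dV_0=\det\Theta$.

Now take the renormalized connection. We have
$D\sigma\cdot\vartheta=-B_a{}^b\xi^a\eta_b$ with $B_a{}^b=D\rho_a\wedge dz^b$, and
$dz^a\wedge D\rho_a=\partial\db\rho$. By~\eqref{eq:gauss} and Lemma~\ref{lem:det},
\[
\sum_k\frac{\lambda^k}{k!}\big\langle(D\sigma\cdot\vartheta)^ke^R\big\rangle
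=\det(\Theta-\lambda B)
=\sum_k\lambda^k(\partial\db\rho)^k\wedge c_{N-k}(\Theta).
\]
Substitution in~\eqref{eq:gen} gives~\eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:mu}
For the renormalized connection,
$\mu(\rho)=\big(\frac{\sqrt{-1}}{2\pi}\big)^N\int_MV_0$.
\end{lemma}

\begin{proof}
Choose a connection $\theta^0$ on $T^{1,0}X|_{\overline\Omega}$ for which $Z$ and
$\partial\rho$ are parallel on a collar $U$. Its top Chern form vanishes on $U$.
Since the real part of $Z$ points outward, the integral of this form over $\Omega$
is $\chi(\Omega)$ by the Poincar\'e--Hopf theorem. Extend the renormalized
connection so that it equals $\theta^0$ outside a smaller collar. For this
extension, $dV_0=\det\Theta$ on $U$, and $V_0=0$ near the inner boundary of $U$.
Stokes' theorem on $U$ gives the assertion.
\end{proof}

From now on $\theta$ is the renormalized connection. The recursion~\eqref{eq:rec}
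involves $\partial\rho$, whereas integration by parts produces $d\rho$. The next
lemma shows that the discrepancy has no residue, and it is the key to the proof.

\begin{lemma}\label{lem:smooth}
Put $K=\sum_{k=0}^{N-1}k!\,\rho^{-k-1}V_k$. Then $\db\rho\wedge K$ is smooth up to
$M$.
\end{lemma}

\begin{proof}
Since $\vartheta$ is nilpotent,
$(\rho-\vartheta)^{-1}=\sum_k\rho^{-k-1}\vartheta^k$ is a finite sum, and
\[
K=-\int_0^\infty e^{-s}
\big\langle Z(\rho-\vartheta)^{-1}e^{R+D\sigma+sDZ}\big\rangle\,ds .
\]
Introduce the even elements $u=u_a\xi^a$ and
$R_0=W_a{}^b\xi^a\eta_b+\db\rho_a\,\xi^a$. By~\eqref{eq:types},
\[
R+D\sigma=R_0+u(\rho-\vartheta).
\]
The element
\[
(\rho-\vartheta)^{-1}\big(e^{u(\rho-\vartheta)}-1\big)
=\sum_{l\ge1}\frac1{l!}u^l(\rho-\vartheta)^{l-1}
\]
is smooth up to $M$. Hence $K$ differs by a smooth form from
\[
K_0=-\int_0^\infty e^{-s}
\big\langle Z(\rho-\vartheta)^{-1}e^{R_0+sDZ}\big\rangle\,ds .
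\]
Here the generators $\xi^a$ occur only in $R_0$, where each of them is accompanied
by some $d\bar z^b$. The Berezin integral requires all $N$ of the $\xi^a$. So every
term of $K_0$ contains $d\bar z^1\wedge\dots\wedge d\bar z^N$, and
$\db\rho\wedge K_0=0$.
\end{proof}

\subsection{Formula of the Burns--Epstein invariant}

\begin{proposition}\label{prop:any}
For every defining function $\rho$,
\[
\mu(\rho)=\sum_{m=0}^n(-1)^{n-m}\I_{c_m}(\rho).
\]
\end{proposition}

\begin{proof}
Let $Y=\sum_{k=1}^N(k-1)!\,\rho^{-k}V_k$. By~\eqref{eq:rec} and $V_N=0$,
\begin{align*}
dY&=\sum_{k=1}^N\frac{(\partial\db\rho)^k\wedge c_{N-k}(\Theta)}{k\rho^k}
+\partial\rho\wedge K-d\rho\wedge(K-\rho^{-1}V_0)\\
&=\sum_{k=1}^N\frac{(\partial\db\rho)^k\wedge c_{N-k}(\Theta)}{k\rho^k}
+\frac{d\rho}\rho\wedge V_0-\db\rho\wedge K .
\end{align*}
Multiply by $(\sqrt{-1}/2\pi)^N$ and take residues, noting that
$\sqrt{-1}\,\partial\db\rho=dd^c\rho$. By~\eqref{eq:res}, \eqref{eq:Ires} and
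Lemmas~\ref{lem:mu} and~\ref{lem:smooth}, the result is
\[
0=\sum_{k=1}^N(-1)^k\I_{c_{N-k}}(\rho)+\mu(\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equality is Proposition~\ref{prop:any} for a Fefferman defining
function. Newton's identity
$\sum_mc_m=\exp\sum_{k\ge1}(-1)^{k-1}(k-1)!\ch_k$ shows that, for $l\le N$,
\begin{equation}\label{eq:newton}
\sum_{m=0}^l(-1)^{l-m}c_m\equiv\sum_{\vs\in\Part(l)}C_\vs\Phi_\vs\pmod{\ch_1}.
\end{equation}
The second equality follows from the case $l=n$ and Lemma~\ref{lem:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
We have $F_{c_N}=\chi(\Omega)+\mu(\rho)$ by definition, and
$F_{c_m}=\I_{c_m}(\rho)$ for $m\le n$ by Lemma~\ref{lem:I}. Now apply
Proposition~\ref{prop:any}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spherical}]
It is enough to show that $\I_{c_m}(M)=0$ for $2\le m\le n$, since $m=1$ is
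covered by Lemma~\ref{lem:I}. A local CR equivalence with the sphere extends
holomorphically to the pseudoconvex side. It gives holomorphic coordinates, smooth
up to $M$, in which $\rho_*=|z|^2-1$ is a defining function. For pluriharmonic
$v$ we have $\J[e^v\rho]=e^{(n+2)v}\J[\rho]$. The uniqueness for~\eqref{eq:MA}
therefore gives $\rho=e^v\rho_*+O(\rho^{n+3})$ with $v$ pluriharmonic.

The renormalized connection of $\rho_*$ is zero by~\eqref{eq:Gamma}. Passing to
$e^v\rho_*$ changes neither $\omega_+$ nor $\Theta^h$, so $c[\Theta]=1$ for this
function by~\eqref{eq:total}. The error $O(\rho^{n+3})$ changes $\Theta$ by
$O(\rho^{n-1})$. Hence $c_m[\Theta]=O(\rho^{n-1})$ for $\rho$, and the form
in~\eqref{eq:Ires} is smooth when $m\ge2$.
\end{proof}

\section{Independence for domains in $\C^{n+1}$}\label{sec:indep}

In this section $\Omega\subset\C^N$, the function $\rho$ satisfies~\eqref{eq:MA}
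and $\omega_+>0$, and $\theta$ is written in the standard coordinates.

If $\Phi=\ch_1\Phi'$ is homogeneous of degree at most $N$, then
$\Phi(\Theta)=d(\tr\theta\wedge\Phi'(\Theta))$, and
$\tr\theta=O(\rho^{n+1})$ by Lemma~\ref{lem:conn}. Stokes' theorem then gives
$F_\Phi=0$. So Theorem~\ref{thm:GB} and~\eqref{eq:newton} yield
\begin{equation}\label{eq:hyper}
\sum_{\vs\in\Part(N)}C_\vs F_\vs(\Omega)=\chi(\Omega).
\end{equation}
We must show that this is the only constraint.

\subsection{First variations}

Let $\Phi$ be homogeneous of degree $k$ with $2\le k\le N$, and let
$\widetilde\Phi$ be its polarization. The Chern--Simons form
\[
T\Phi=k\int_0^1\widetilde\Phi(\theta,\Theta_s,\dots,\Theta_s)\,ds,\qquad
\Theta_s=s\,d\theta-s^2\theta\wedge\theta,
\]
satisfies $d\,T\Phi=\Phi(\Theta)$. By Stokes' theorem and~\eqref{eq:res}, we have
$F_\Phi=\Res\alpha_\Phi$, where $j=N-k$ and
\begin{equation}\label{eq:alpha}
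\alpha_\Phi=\frac{(-1)^j(\sqrt{-1})^k}{(2\pi)^N}\,
\rho^{-j-1}d\rho\wedge(dd^c\rho)^j\wedge T\Phi .
\end{equation}
For $\Phi=1$ the same holds with
$\alpha_1=(-2\pi)^{-N}\rho^{-n-2}d\rho\wedge d^c\rho\wedge(dd^c\rho)^n$.

Changing $\rho$ by $O(\rho^{n+3})$ changes $\theta$ and $d\rho\wedge d\theta$ by
$O(\rho^n)$. It changes $d\rho$, $d^c\rho$ and $d\rho\wedge dd^c\rho$ by
$O(\rho^{n+2})$. Since $j+1\le n$, it changes $\alpha_\Phi$ and $\alpha_1$ only by
smooth forms. Thus their polar parts are locally determined by $M$.

Write the coordinates as $(z,w)\in\C^n\times\C$, and put $x=w+\bar w$ and
$y=\operatorname{Im}w$. Suppose that a piece of $\Omega$ is given by
$r=x+\varphi(z,y)<0$. Construct $\rho$ from $r$ by~\eqref{eq:alg}, and take the
coefficient of $dr/r$ in $\alpha_\Phi$ in the coordinates $(r,z,y)$. This gives a
density $L_\Phi(\varphi)\,dV$, where $dV$ is the Lebesgue measure in $(z,y)$.

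By \eqref{eq:alg} and~\eqref{eq:Gamma}, $L_\Phi$ is a real-analytic function on the
set $\mathscr S$ of jets of $\varphi$, of a fixed large order, whose Levi form is
positive. The set $\mathscr S$ is connected, because for fixed first derivatives
the Levi form is a surjective affine function of the second derivatives.

Let $\E_\Phi$ be the Euler--Lagrange expression of $L_\Phi$. Taking the order of
the jets large enough, we regard it as another real-analytic function on
$\mathscr S$. If we deform $\Omega$ by replacing $\varphi$ with $\varphi+tf$, where
$f$ has compact support, then
\begin{equation}\label{eq:EL}
\frac d{dt}\Big|_{t=0}F_\Phi=\int\E_\Phi(\varphi)f\,dV .
\end{equation}
We extend $L_\Phi$ and $\E_\Phi$ linearly in $\Phi$.

Hirachi, Marugame and Matsumoto~\cite[Theorem 1.2]{HMM} proved that the first
variation of $\overline Q{}'$ is a non-zero constant times
$\int_M\dot\rho\,\mathcal O\,d^c\rho\wedge(dd^c\rho)^n$. Hence
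\begin{equation}\label{eq:HMM}
\E_1=(\text{a nowhere vanishing analytic function on }\mathscr S)\cdot\mathcal O .
\end{equation}

\begin{proposition}\label{prop:EL}
Let $\Phi$ be a linear combination of those $\Phi_\vs$, $\vs\in\Part(N)$, that are
different from $\ch_2$. If $\E_\Phi$ vanishes identically, then $\Phi=0$.
\end{proposition}

The proof needs one analytic and one combinatorial preparation.

\subsection{Linearization at the Heisenberg group}

Let $\varphi_0=|z|^2$ and $\rho_0=x+|z|^2$. Then $\J[\rho_0]=1$, the
recursion~\eqref{eq:alg} leaves $\rho_0$ unchanged, and $\theta=0$. We use the frame
\[
Z_\alpha=\partial/\partial z^\alpha-\bar z^\alpha\,\partial/\partial w,\qquad
\partial/\partial w,
\]
which is dual to $(dz^\alpha,\partial\rho_0)$. In this frame $g_+$ is diagonal,
with entries $(-\rho_0)^{-1}$ and $\rho_0^{-2}$. For functions $f(z)$ and
$\kappa(\rho_0)$,
\begin{equation}\label{eq:hess}
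\partial\db(f\kappa)(Z_\alpha,\overline Z_\beta)
=f_{\alpha\bar\beta}\kappa+f\kappa'\delta_{\alpha\beta},\qquad
(f\kappa)_{w\bar w}=f\kappa''.
\end{equation}

Consider the deformation $\varphi_0+tf(z)$, and let
$\psi=\sum_l\psi_l(z)\rho_0^l/l!$ be the derivative of $\rho$ at $t=0$. Then
$\psi_0=f$. Put $\Delta=\sum_\alpha\partial^2/\partial z^\alpha\partial\bar z^\alpha$.
Using $\J[\rho]=(-\rho)^{n+2}\det g_+$ and~\eqref{eq:hess}, we find that the
derivative of $\J[\rho]$ is
\[
(n+2)\frac\psi{\rho_0}-\tr_{g_+}\partial\db\frac\psi{\rho_0}
=\sum_l\big(\Delta\psi_l+(n+2-l)\psi_{l+1}\big)\frac{\rho_0^l}{l!}.
\]
Therefore~\eqref{eq:MA} gives
\begin{equation}\label{eq:psi}
\psi_l=\frac{(n+2-l)!}{(n+2)!}(-\Delta)^lf\quad(l\le n+2),\qquad
\dot{\mathcal O}=\frac{(-1)^n}{((n+2)!)^2}\Delta^{n+3}f .
\end{equation}
Linearizing~\eqref{eq:Gamma} at $\rho_0$, we obtain
\begin{equation}\label{eq:dotGamma}
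\dot\Gamma^\beta_{ac}=\overline Z_\beta\psi_{ac},\qquad
\dot\Gamma^w_{ac}=\psi_{ac}-\rho_0\psi_{ac\bar w}-\bar z^\beta\dot\Gamma^\beta_{ac},
\end{equation}
where the subscripts of $\psi$ are now partial derivatives in $(z,w)$.

\subsection{A combinatorial lemma}

Let $k\ge3$, and let $\mathfrak D_k$ be the set of permutations of $\{1,\dots,k\}$
without fixed points. Let $G'=(G_{il})_{i,l<k}$ be a matrix with zero diagonal
whose other entries are indeterminates. Complete it to a $k\times k$ matrix $G$
all of whose row and column sums vanish, and put $\tau=G_{kk}=\sum_{i,l<k}G_{il}$.
For a function $\mathsf a$ on $\mathfrak D_k$ that depends only on the cycle type,
set
\[
Q_{\mathsf a}=\sum_{\nu\in\mathfrak D_k}\mathsf a(\nu)
\Big(G_{\nu^{-1}(k),k}\,G_{k,\nu(k)}-\frac\tau k\,G_{\nu^{-1}(k),\nu(k)}\Big)
\prod_{i\ne k,\nu^{-1}(k)}G_{i,\nu(i)} .
\]

\begin{lemma}\label{lem:comb}
If $Q_{\mathsf a}=0$, then $\mathsf a=0$.
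\end{lemma}

\begin{proof}
We view a monomial in the entries of $G'$ as a directed graph on
$\{1,\dots,k-1\}$, with an edge $i\to l$ for each factor $G_{il}$. Let
$2\le l\le L-2$, and suppose that $\nu_0\in\mathfrak D_k$ contains the cycle
$(k,1,2,\dots,L-1)$. Consider the monomial $\mathfrak m$ whose graph consists of
the two cycles $(1,\dots,l)$ and $(l,\dots,L-1)$, which share the vertex $l$,
together with the remaining cycles of $\nu_0$.

The terms of $Q_{\mathsf a}$ containing $\tau$ produce only graphs of permutations
with one edge added. They cannot produce $\mathfrak m$, because the added edge
would have to be a loop at $l$.

In the other terms, put $i=\nu^{-1}(k)$ and $i'=\nu(k)$. The product
$G_{ik}G_{ki'}$ is the sum of all $G_{ie}G_{e'i'}$ with $e,e'<k$. In the resulting
graph, $e$ has two incoming edges and $e'$ has two outgoing edges. To obtain
$\mathfrak m$ we therefore need $e=e'=l$, $i\in\{l-1,L-1\}$ and $i'\in\{1,l+1\}$.
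Each of these four choices determines $\nu$. For $(i,i')=(L-1,1)$ and $(l-1,l+1)$,
the permutation $\nu$ has the cycle type of $\nu_0$. For the other two choices, the
cycle of length $L$ is replaced by two cycles of lengths $l$ and $L-l$.

Since the coefficient of $\mathfrak m$ vanishes, merging two cycles changes the
sign of $\mathsf a$. Hence $\mathsf a$ is a constant multiple of $\sgn$, and it
remains to see that $Q_{\sgn}\ne0$.

As $G'$ has zero diagonal and $\det G=0$, the terms of $Q_{\sgn}$ without $\tau$
add up to $\det G-\tau\det G'=-\tau\det G'$. Deleting $k$ from its cycle reverses
the sign of a permutation, and there are $k-1$ places to insert it again. So the
terms with $\tau$ add up to $\frac{k-1}k\tau\det G'$. Thus
$Q_{\sgn}=-\frac1k\tau\det G'$, which is a non-zero polynomial because $k-1\ge2$.
\end{proof}

\subsection{Independence of the invariants}

\begin{proof}[Proof of Proposition~\ref{prop:EL}]
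Apart from its constant term, $\Phi$ has only homogeneous parts of degree at least
three. Since $\theta=0$ at $\varphi_0$, a part of degree $k$ has a Lagrangian that
vanishes to order $k$ at $\varphi_0$. Such parts do not contribute to the
linearization of $\E_\Phi$ at $\varphi_0$. On the other hand, the linearization of
$\E_1$ is non-zero by \eqref{eq:HMM} and~\eqref{eq:psi}. Hence the constant term of
$\Phi$ is zero.

Suppose that $\Phi\ne0$. Let $\Psi$ be its non-zero homogeneous part of lowest
degree $k$, so that $3\le k\le N$, and put $j=N-k$.

\emph{Step 1: the $k$-th Taylor coefficient.}
Take $f_1,\dots,f_k\in C_c^\infty(\C^n)$ and
$\varphi_t=\varphi_0+\sum t_if_i$. Regard $y$ as a variable in $\R/\mathbb Z$. Since
$\E_\Phi=0$, the integral $\int L_\Phi(\varphi_t)\,dV$ does not depend on $t$.

Write $\theta=\sum t_i\theta_i+O(|t|^2)$. Then
$T\Psi=\widetilde\Psi(\theta,d\theta,\dots,d\theta)+O(|t|^{k+1})$, and the higher
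parts of $\Phi$ contribute $O(|t|^{k+1})$. In the coefficient of $t_1\cdots t_k$
we may therefore replace $\rho$ by $\rho_0$ in~\eqref{eq:alpha}. The $k$ forms
obtained from $\widetilde\Psi(d\theta_1,\dots,d\theta_k)$ by omitting one $d$
differ from each other by exact forms. By~\eqref{eq:res}, we conclude that
\begin{equation}\label{eq:multi}
\Res\Big(\rho_0^{-j-1}d\rho_0\wedge(dd^c\rho_0)^j\wedge
\widetilde\Psi(d\theta_1,\dots,d\theta_{k-1},\theta_k)\Big)=0 .
\end{equation}

The integrand of this residue is a $k$-linear differential expression in
$f_1,\dots,f_k$. It has constant coefficients, because the Heisenberg translations
$(z,w)\mapsto(z+\zeta,\,w-\bar\zeta\cdot z-|\zeta|^2/2)$ are affine, have
determinant one and preserve $\rho_0$. By the Fourier transform, its symbol
vanishes whenever the frequencies add up to zero. The symbol is a polynomial, so
the same is true for complex frequencies. In other words, the integrand vanishes
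for
\[
f_i=\exp(p_i\cdot z+q_i\cdot\bar z),\qquad p_i,q_i\in\C^n,\qquad
\sum_ip_i=\sum_iq_i=0 .
\]
Put $G_{il}=q_i\cdot p_l$. The row and column sums of $G$ vanish. Since $k-1\le n$,
the block $G'=(G_{il})_{i,l<k}$ can be prescribed arbitrarily, and we take it with
zero diagonal. Then $\Delta f_i=0$ for $i<k$, and $\Delta f_k=\tau f_k$ with
$\tau=G_{kk}$.

\emph{Step 2: evaluation of the integrand.}
Terms of order $\rho_0^{n+3}$ in $\psi$ do not affect the residue, so we drop them.
Let $P_i$ be the $n\times n$ matrix $(P_i)_\alpha{}^\beta=p_{i\alpha}q_i^\beta$.

For $i<k$, we have $\psi=f_i$ by~\eqref{eq:psi}. Then~\eqref{eq:dotGamma} gives
$(\theta_i)_w{}^b=0$ and
\[
(d\theta_i)_\alpha{}^\beta
=f_i\,(P_i)_\alpha{}^\beta\,(q_i\cdot d\bar z)\wedge(p_i\cdot dz),\qquad
(d\theta_i)_\alpha{}^w=-\bar z^\beta(d\theta_i)_\alpha{}^\beta .
\]
In the frame $(Z_\alpha,\partial/\partial w)$, this reads
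\[
d\theta_i=f_i\,(q_i\cdot d\bar z)\wedge(p_i\cdot dz)
\begin{pmatrix}P_i&0\\0&0\end{pmatrix}.
\]
Since $j+k-1=n$, the product of $(dd^c\rho_0)^j$ with the $k-1$ forms
$(q_i\cdot d\bar z)\wedge(p_i\cdot dz)$ is a non-zero constant times
$\det G'\,(dd^c|z|^2)^n$. Consequently only the $dw$-component of $\theta_k$
contributes to~\eqref{eq:multi}. Moreover, $\Psi$ does not involve $\ch_1$, so
every trace containing $\theta_k$ also contains some $d\theta_i$. Hence only the
upper left block of $\theta_k$ contributes.

For $f_k$ we have $\psi=f_k\kappa(\rho_0)$, where
$\kappa^{(l)}(0)=(-\tau)^l(n+2-l)!/(n+2)!$. By \eqref{eq:dotGamma}
and~\eqref{eq:hess}, the relevant block of the $dw$-component is
\[
\partial\db\psi_w(Z_\alpha,\overline Z_\beta)
=f_k\big(\kappa'P_k+\kappa''I\big)_\alpha{}^\beta .
\]
The residue extracts the coefficient of $\rho_0^j$. Since $n+1-j=k$, we have
$\kappa^{(j+2)}(0)=-\frac\tau k\kappa^{(j+1)}(0)$. Also $f_1\cdots f_k=1$. We
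arrive at
\begin{equation}\label{eq:symbol}
\tau^{j+1}\det G'\cdot
\widetilde\Psi\Big(P_1,\dots,P_{k-1},P_k-\frac\tau kI\Big)=0 .
\end{equation}

\emph{Step 3: conclusion.}
As $\Psi$ is a non-zero polynomial in $\ch_2,\dots,\ch_N$, its polarization is
\[
\widetilde\Psi(A_1,\dots,A_k)=\sum_{\nu\in\mathfrak D_k}\mathsf a(\nu)
\prod_{(i_1,\dots,i_l)}\tr(A_{i_1}\cdots A_{i_l}),
\]
where the product runs over the cycles of $\nu$. The value of $\mathsf a$ on a
cycle type is a non-zero multiple of the coefficient of the corresponding monomial
in $\Psi$, so $\mathsf a\ne0$. Because
$\tr(P_{i_1}\cdots P_{i_l})=G_{i_1i_2}\cdots G_{i_li_1}$, the last factor
in~\eqref{eq:symbol} equals $Q_{\mathsf a}$. Both $\tau$ and $\det G'$ are non-zero
polynomials, and hence $Q_{\mathsf a}=0$. This contradicts Lemma~\ref{lem:comb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The values lie in the hyperplane by~\eqref{eq:hyper}. Let $\Phi_1,\dots,\Phi_q$ be
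the polynomials $\Phi_\vs$, $\vs\in\Part(N)$, other than $\ch_2$. All $C_\vs$ are
non-zero, so the corresponding $x_\vs$ form a coordinate system on the hyperplane.
It suffices to show that the values of $(F_{\Phi_1},\dots,F_{\Phi_q})$ on
$\mathcal U$ contain an open subset of $\R^q$.

By Proposition~\ref{prop:EL}, the functions $\E_{\Phi_1},\dots,\E_{\Phi_q}$ are
linearly independent. Hence
\[
(\mathsf j_1,\dots,\mathsf j_q)\longmapsto\det\big(\E_{\Phi_i}(\mathsf j_l)\big)_{i,l}
\]
is a non-zero real-analytic function on the connected set $\mathscr S^q$. It is
therefore non-zero on a dense subset.

Near the hemisphere $\operatorname{Re}w>0$, the unit ball has the form
$x+\varphi<0$. Fix $q$ distinct points of this hemisphere. By an arbitrarily small
perturbation of $\varphi$ supported near them, we obtain a domain in the interior
of $\mathcal U$ whose jets at these points make the determinant non-zero. Choose
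non-negative test functions $f_1,\dots,f_q$ of integral one, with $f_l$ supported
close to the $l$-th point, and deform this domain by $\sum t_lf_l$.
By~\eqref{eq:EL}, the Jacobian of $t\mapsto(F_{\Phi_1},\dots,F_{\Phi_q})$ at $t=0$
is as close as we like to the determinant above. The inverse function theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
The invariants $\I_\vs$ are the coordinates $x_\vs$ with $\vs_1\ge1$. Since
$C_{(0,\dots,0,1)}\ne0$, the hyperplane projects onto the space of these
coordinates. This proves (1).

For (2), write $\Psi\equiv\sum_{\vs_1=0}a_\vs\Phi_\vs$ modulo $\ch_1$, so that
$F_\Psi=\sum_{\vs_1=0}a_\vs F_\vs$. Suppose that $F_\Psi$ is a function of the
$\I_\vs$. By Theorem~\ref{thm:open}, the linear form $\sum_{\vs_1=0}a_\vs x_\vs$ is
then constant on a non-empty open subset of a level set of
$\sum_{\vs_1=0}C_\vs x_\vs$. So the two linear forms are proportional.
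By~\eqref{eq:newton}, this means that $\Psi$ is a multiple of $c_{n+1}$ modulo
$\ch_1$. The converse follows from~\eqref{eq:hyper}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The algebraic independence of $(\I_\vs)_{\vs\in\Part(n)}$ is derived in~\cite{T}
from circle bundles over complete intersections in $\mathbb{CP}^{2n}$. On such a
base, each characteristic class involved is a multiple of a power of the
hyperplane class. For $n\ge4$, the formula in~\cite{T} therefore shows that all of
these examples satisfy
\[
\I_{(n,0,\dots,0)}\,\I_{(n-4,2,0,\dots,0)}=\I_{(n-2,1,0,\dots,0)}^{\,2}.
\]
The argument given there establishes linear independence. Algebraic independence
follows if disjoint unions are allowed, since the invariants are additive and a
spanning semigroup is Zariski dense. For connected manifolds with $n\ge4$, however,
other examples are needed. Corollary~\ref{cor:indep}\,(1) supplies them in every
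dimension. It also shows that the constants in Theorem~\ref{thm:main} are unique.

Our proof of Theorem~\ref{thm:open} does not locate the open set. We do not know
the full range of $(\I_\vs)_{\vs\in\Part(n)}$ on strictly convex domains.

\end{document}
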